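\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sub}{\mathrm{Sub}}

\begin{document}

\title[Finite entropy actions and Bernoulli shifts]{Finite entropy actions of free groups, disjointness, and Bernoulli shifts}
\author{Claude}
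\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that if an action of a finitely generated non-cyclic free group has finite f-invariant entropy, then each of its factors is essentially free away from its atoms. We strengthen this theorem in three ways, all of which allow the entropy to be negative. First, modulo a purely atomic factor, such an action is disjoint from every action which is disjoint from the Bernoulli shifts. Second, every factor which is not purely atomic has every Bernoulli shift as a Markov quasi-factor. Hence its Koopman representation contains infinitely many copies of the regular representation, and in the totally ergodic case it is disjoint from exactly the same actions as the Bernoulli shifts are. Third, there is an integer $k$ such that the $k$-th Cartesian power of any ergodic atomless factor has every Bernoulli shift as a genuine factor. The proofs rest on the superlinear growth of the entropy of symmetric powers.
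\end{abstract}
\maketitle

\section{Introduction}

The f-invariant entropy was introduced by Bowen \cite{B10a} in order to distinguish Bernoulli shifts over free groups. It has since been joined by sofic entropy and Rokhlin entropy, and much is now known about actions for which one of these quantities is positive. The f-invariant entropy, however, also takes finite negative values. This paper concerns what can be deduced from finiteness alone.

We begin with the definition. Let $G$ be a free group with a finite free generating set $S$, let $r=|S|$, and let $B_n$ be the set of elements of word length at most $n$. All actions will be measure preserving actions on standard probability spaces. For a countable partition $\alpha$ of such a space $(X,\mu)$, write $\sH(\alpha)$ for its Shannon entropy and put $F\cdot\alpha=\bigvee_{g\in F}g\cdot\alpha$ for $F\subseteq G$. Call $\alpha$ \emph{generating} if $G\cdot\alpha$ is the Borel $\sigma$-algebra modulo null sets. The f-invariant entropy is defined when some generating partition $\alpha$ has $\sH(\alpha)<\infty$, and then it is
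\begin{equation}\label{EQ DEF}
f_G(X,\mu)=\lim_{n\to\infty}\Big((1-2r)\sH(B_n\cdot\alpha)+\sum_{s\in S}\sH\big((B_n\cup sB_n)\cdot\alpha\big)\Big).
\end{equation}
Bowen showed that this limit exists in $[-\infty,\infty)$ and is independent of $\alpha$ and $S$ \cite{B10a,B10b}.

Our starting point is the main theorem of Seward's paper \cite{S16}. It states that if $r\ge 2$ and $f_G(X,\mu)$ is finite, then in any factor of $X$ almost every point with non-trivial stabilizer is an atom. Meyerovitch \cite{M16} later obtained a restriction on stabilizers from positive sofic entropy. Positive entropy is in fact now known to give far more than freeness. Seward \cite{S20} proved that free ergodic actions of positive Rokhlin entropy have Bernoulli factors, and Hayes \cite{H18} and Seward \cite{Sb} related positive entropy to the regular representation. These theorems do not cover the actions in \cite{S16}. For instance, if $t\in S$ then the shift action on $\{-1,1\}^{G/\langle t\rangle}$ with the uniform measure has both f-invariant entropy and Rokhlin entropy equal to $0$. Outside of positive entropy, the closest result we know is Bowen's theorem that mixing Markov chains over $G$ have Bernoulli factors \cite[Theorem 7.7]{B20}. More recently, Shomroni \cite{Sh} sharpened the lower bound on the f-invariant entropy of factors when a generating partition has non-cyclic stabilizer.

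We will replace the factors in Seward's theorem by arbitrary joinings, and we will replace non-free actions by the largest class for which the conclusion can hold. Recall that two actions are \emph{disjoint} if the product measure is their only joining \cite{F67}. We call an action \emph{Bernoulli-disjoint} if it is disjoint from every Bernoulli shift over $G$. An action in which almost every point has non-trivial stabilizer is easily seen to be Bernoulli-disjoint. An action on $Z$ is a \emph{Markov quasi-factor} of an action on $Y$ if they have a joining for which the conditional expectation $L^2(Z)\to L^2(Y)$ is injective (compare \cite{FL10}). Asking for an isometry instead would give the usual notion of a factor. Finally, we let $\K(X)$ be the $\sigma$-algebra generated by the sets which have only finitely many translates, modulo null sets. Our main theorem is the following.

\begin{thm}\label{INTRO MAIN}
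Let $G$ be a finitely generated non-cyclic free group, and let $G\acts(X,\mu)$ be an action for which $f_G(X,\mu)$ is defined and finite. Then $\K(X)$ is purely atomic and the following hold.
\begin{enumerate}
\item[\rm (i)] If $G\acts(Z,\zeta)$ is Bernoulli-disjoint, then in every joining $X$ and $Z$ are conditionally independent given $\K(X)$.
\item[\rm (ii)] If $(Y,\nu)$ is any factor of $(X,\mu)$ which is not purely atomic, then every Bernoulli shift over $G$ is a Markov quasi-factor of $(Y,\nu)$.
\end{enumerate}
\end{thm}

No ergodicity is assumed, and neither $Y$ nor $Z$ is required to have a generating partition of finite Shannon entropy. The two clauses complement each other, as the next corollary shows.

\begin{cor}\label{INTRO PERP}
Let $G\acts(X,\mu)$ be as in Theorem \ref{INTRO MAIN}, and suppose that every finite index subgroup of $G$ acts ergodically. Let $(Y,\nu)$ be a non-trivial factor. Then an action of $G$ is disjoint from $(Y,\nu)$ if and only if it is Bernoulli-disjoint.
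\end{cor}

Over $\Z$, having the same disjointness class as the Bernoulli shifts is a familiar property of K-automorphisms. Over $G$ it holds even for the example $\{-1,1\}^{G/\langle t\rangle}$, on which $t$ does not act ergodically.

\begin{cor}\label{INTRO CONS}
Let $G\acts(X,\mu)$ be as in Theorem \ref{INTRO MAIN}. Let $(Z,\zeta)$ be a factor of $X$ which is not purely atomic or, more generally, an action having a joining with $X$ in which $X$ and $Z$ are not conditionally independent given $\K(X)$. Then:
\begin{enumerate}
\item[\rm (i)] the points of $Z$ with trivial stabilizer form a set of positive measure;
\item[\rm (ii)] the Koopman representation on $L^2(Z,\zeta)$ contains $\ell^2(G)^{\oplus\N}$;
\item[\rm (iii)] there are $c>0$ and a two-piece partition $\beta$ of $Z$ with $\sH(F\cdot\beta)\ge c|F|$ for all finite $F\subseteq G$, and every $g\ne 1_G$ acts on $Z$ with infinite Kolmogorov--Sinai entropy.
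\end{enumerate}
\end{cor}

Seward's theorem is a special case of clause (i). Indeed, given a factor of $X$, collapse its free part to a single fixed point. The resulting factor has no point with trivial stabilizer, so it must be purely atomic. Our proof does not use \cite{S16}. We also obtain the Howe--Moore type phenomenon of \cite[Corollary 1.3]{S16}, with invariant random subgroups in place of normal subgroups.

\begin{cor}\label{INTRO IRS}
Let $G\acts(X,\mu)$ be as in Theorem \ref{INTRO MAIN}, and let $\sigma$ be a conjugation invariant probability measure on the non-trivial subgroups of $G$. Then for $\sigma$-almost every $\Lambda$, all $\Lambda$-invariant subsets of $X$ belong to $\K(X)$.
\end{cor}

Clause (ii) of Theorem \ref{INTRO MAIN} is a weak form of Sinai's factor theorem. We obtain genuine Bernoulli factors after passing to a Cartesian power, with an exponent that is uniform over the factors of $X$.

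\begin{thm}\label{INTRO POWER}
Let $G\acts(X,\mu)$ be as in Theorem \ref{INTRO MAIN}, let $r$ be the rank of $G$, and let $\alpha$ be a generating partition with $\sH(\alpha)<\infty$. If $(Y,\nu)$ is any ergodic atomless factor of $(X,\mu)$ and
$$k\ge\exp\Big(1+\frac{2(\sH(\alpha)-f_G(X,\mu))}{r-1}\Big),$$
then the diagonal action $G\acts(Y^k,\nu^k)$ factors onto every Bernoulli shift over $G$.
\end{thm}

We have not been able to decide whether the conclusion of Theorem \ref{INTRO POWER} always holds with $k=1$.

Let us describe the method. If $Y$ is atomless and has finite f-invariant entropy, then the entropy of the symmetric power $Y^k/\Sym(k)$ is
$$k\cdot f_G(Y,\nu)+(r-1)\log k!.$$
This tends to $+\infty$ with $k$, however negative $f_G(Y,\nu)$ is. A joining of $X$ with $Z$ gives a factor $Y$ of $X$ whose points are probability measures on $Z$. When $Z$ is Bernoulli-disjoint, we show that each symmetric power of this $Y$ can be encoded with arbitrarily little entropy, given independent randomness. Together these facts force $Y$ to be purely atomic, which is clause (i) of Theorem \ref{INTRO MAIN}. Clause (ii) then follows from a dichotomy that requires no entropy hypothesis.

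\begin{thm}\label{INTRO DICH}
An action of a finitely generated non-cyclic free group either is Bernoulli-disjoint or has every Bernoulli shift as a Markov quasi-factor.
\end{thm}

\subsection*{Organization}
Section \ref{SEC PRE} fixes notation and states the results we quote. Section \ref{SEC SYM} treats the entropy of symmetric powers. In Section \ref{SEC DISJ} we encode the symmetric powers arising from Bernoulli-disjoint actions. Theorem \ref{INTRO DICH} is proved in Section \ref{SEC MARKOV}. Theorem \ref{INTRO MAIN} and its three corollaries are proved in Section \ref{SEC MAIN}, and Theorem \ref{INTRO POWER} in Section \ref{SEC POWER}.

\section{Preliminaries}\label{SEC PRE}

From now on $G$ is free of finite rank $r\ge2$. Partitions and $\sigma$-algebras are compared modulo null sets. For a function $\phi$ on a $G$-space we put $(g\cdot\phi)(x)=\phi(g^{-1}\cdot x)$, and we identify a countably valued function with its partition into level sets. In subscripts we write $1$ for $1_G$.

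By \eqref{EQ DEF}, f-invariant entropy is additive under direct products. We also need the two inequalities below. The second is a consequence of Bowen's Abramov--Rokhlin formula; see also \cite[Section 2]{S16}.

\begin{thm}[Bowen, \cite{B10a,B10b,B10c}]\label{BOWEN FACTOR}
Let $\alpha$ be a generating partition for $G\acts(X,\mu)$ with $\sH(\alpha)<\infty$. Then $f_G(X,\mu)\le\sH(\alpha)$. Moreover, every factor $(Y,\nu)$ whose f-invariant entropy is defined satisfies $f_G(Y,\nu)\ge f_G(X,\mu)-\sH(\alpha)$.
\end{thm}

Let $\Omega=\{-1,1\}^G$, with the uniform product measure $m$ and the shift action $(g\cdot\omega)(h)=\omega(g^{-1}h)$. We have $f_G(\Omega,m)=\log2$. Put $b_g(\omega)=\omega(g)$, and $b_F=\prod_{g\in F}b_g$ for finite $F\subseteq G$. The functions $b_F$ form an orthonormal basis of $L^2(\Omega)$, and $g\cdot b_F=b_{gF}$.

\begin{thm}[Bowen, \cite{B11}]\label{BOWEN WEAK}
Any two non-trivial Bernoulli shifts over $G$, of finite or infinite base entropy, are factors of each other.
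\end{thm}

In particular, an action is Bernoulli-disjoint if and only if it is disjoint from $(\Omega,m)$.

The \emph{Rokhlin entropy} of an ergodic action is the infimum of $\sH(\alpha)$ over its generating partitions. By Theorem \ref{BOWEN FACTOR} it is at least the f-invariant entropy. The following theorem is used only in Section \ref{SEC POWER}.

\begin{thm}[Seward, \cite{S20}]\label{SEWARD SINAI}
An essentially free ergodic action of $G$ with positive Rokhlin entropy factors onto every Bernoulli shift over $G$.
\end{thm}

Functions are real valued. By a \emph{Markov operator} we mean a $G$-equivariant positive operator $T:L^2(Z)\to L^2(Z')$ with $T1=1$ and $T^*1=1$. These are precisely the conditional expectation operators of joinings of $Z$ with $Z'$. They are contractions, and they are closed under adjoints, compositions, and countable convex combinations. A joining is the product joining exactly when its operator vanishes on the functions of mean zero. Also, $Z'$ is a Markov quasi-factor of $Z$ exactly when some Markov operator $L^2(Z)\to L^2(Z')$ has dense range.

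We finish with two simple facts, variants of which appear in \cite{S16}.

\begin{lem}\label{LEM BASIC}
Let $\alpha$ be a generating partition for $G\acts(X,\mu)$ with $\sH(\alpha)<\infty$, and assume that $D=\sH(\alpha)-f_G(X,\mu)$ is finite.
\begin{enumerate}
\item[\rm (i)] $\K(X)$ is generated by a countable partition of entropy at most $D/(r-1)$.
\item[\rm (ii)] The normalized restriction of $\mu$ to an invariant set of positive measure has defined and finite f-invariant entropy.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The $\sigma$-algebra $\K(X)$ is generated by an increasing sequence of finite partitions $\kappa_n$, each of which is permuted by $G$. By \eqref{EQ DEF}, the factor given by $\kappa_n$ has f-invariant entropy $-(r-1)\sH(\kappa_n)$. Theorem \ref{BOWEN FACTOR} gives $\sH(\kappa_n)\le D/(r-1)$ for all $n$, and the claim follows.

(ii). Let $\iota=\{X_0,X_1\}$ be a partition into invariant sets of positive measure, and let $\mu_0,\mu_1$ be the normalized restrictions. For non-empty finite $F\subseteq G$,
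$$\sH_\mu(F\cdot(\alpha\vee\iota))=\sH_\mu(\iota)+\mu(X_0)\sH_{\mu_0}(F\cdot\alpha)+\mu(X_1)\sH_{\mu_1}(F\cdot\alpha).$$
So $\alpha$ is a generating partition of finite entropy for each $\mu_i$, and
$$f_G(X,\mu)=(1-r)\sH_\mu(\iota)+\mu(X_0)f_G(X,\mu_0)+\mu(X_1)f_G(X,\mu_1).$$
No term on the right is $+\infty$, so none is $-\infty$.
\end{proof}

An atom of an invariant probability measure has a finite orbit. So, in the setting of the lemma, a factor of $X$ is purely atomic if and only if its factor map is $\K(X)$-measurable.

\section{Symmetric Powers}\label{SEC SYM}

In this section we show that large symmetric powers of an atomless factor cannot be encoded cheaply. For ergodic actions, the formula in the first lemma is a case of Bowen's formula for finite-to-one maps \cite[Corollary 1.4]{B10c}. We give a proof because we need the non-ergodic case and the statement about generating partitions.

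\begin{lem}\label{LEM QUOT}
Let $G$ act on $(W,\rho)$, and let a finite group $Q$ act on $(W,\rho)$ essentially freely and commuting with $G$. Let $\bar\rho$ be the image of $\rho$ on $W/Q$. Then $f_G(W,\rho)$ is defined if and only if $f_G(W/Q,\bar\rho)$ is defined, and in that case
$$f_G(W/Q,\bar\rho)=f_G(W,\rho)+(r-1)\log|Q|.$$
\end{lem}

\begin{proof}
Let $\cS$ be the $\sigma$-algebra of $Q$-invariant sets. A Borel fundamental domain gives a map $\pi:W\to Q$ with $\pi(qw)=q\pi(w)$ almost everywhere. This map is uniformly distributed and independent of $\cS$, and $\cS\vee\pi$ is the Borel $\sigma$-algebra. Joining $\pi$ to a generating partition for $W/Q$ therefore gives one for $W$.

Conversely, let $\beta$ be a generating partition for $W$ with finite entropy. Let $\gamma(w)$ record the values
$$\beta\big(q\pi(w)^{-1}w\big)\quad(q\in Q),\qquad \pi(w)^{-1}\pi(s^{-1}\cdot w)\quad(s\in S\cup S^{-1}).$$
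Then $\gamma$ is $\cS$-measurable. It has finite entropy, being coarser than the join of $\pi$, the $s\cdot\pi$, and the $Q$-translates of $\beta$. The partition $\gamma\vee\pi$ refines $\beta$ and each $s\cdot\pi$. Thus $g\cdot(\gamma\vee\pi)$ refines $gs\cdot\pi$, and induction on word length gives
$$F\cdot(\gamma\vee\pi)=(F\cdot\gamma)\vee\pi$$
whenever $F\ne\varnothing$ is closed under taking initial subwords. For $F=G$ the left side is the Borel $\sigma$-algebra. As $\pi$ is independent of $\cS\supseteq G\cdot\gamma$, it follows that $G\cdot\gamma=\cS$. So $\gamma$ is generating for $W/Q$. For $F=B_n$ and $F=B_n\cup sB_n$ we get $\sH(F\cdot(\gamma\vee\pi))=\sH(F\cdot\gamma)+\log|Q|$. Substituting this in \eqref{EQ DEF} gives the formula.
\end{proof}

\begin{defn}
Let $G$ act on $(W,\rho)$. A Borel map $\phi$ from $W$ to a standard Borel space is \emph{negligible} if for every $\epsilon>0$ there is a countable partition $\chi$ of $(W\times\Omega,\rho\times m)$ such that $\sH(\chi)<\epsilon$ and $\phi$ is measurable with respect to $G\cdot(\chi\vee b_1)$. The action is \emph{negligible} if the identity map of $W$ is negligible.
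\end{defn}

Using partitions of entropy less than $\epsilon2^{-n}$, one sees that a sequence of negligible maps is negligible when viewed as a single map.

We write $Y^{(k)}$ for the quotient of $(Y^k,\nu^k)$ by the group $\Sym(k)$ of coordinate permutations. Its points are unordered $k$-tuples.

\begin{prop}\label{PROP LARGE}
Assume that $f_G(X,\mu)$ is defined and finite, and let $(Y,\nu)$ be an atomless factor of $(X,\mu)$. Then for all sufficiently large $k$ the action on $Y^{(k)}$ is not negligible.
\end{prop}

\begin{proof}
Let $\alpha$ and $D$ be as in Lemma \ref{LEM BASIC}, and suppose that $Y^{(k)}$ is negligible. Then $Y^{(k)}\times\Omega$ has generating partitions of entropy less than $\log2+\epsilon$ for every $\epsilon>0$. So its f-invariant entropy is defined and is at most $\log2$. Since $\nu$ is atomless, $\Sym(k)$ acts essentially freely on $Y^k\times\Omega$. By Lemma \ref{LEM QUOT}, the f-invariant entropy of $Y^k\times\Omega$ is defined and is at most $\log2-(r-1)\log k!$.

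On the other hand, $Y^k\times\Omega$ is a factor of $X^k\times\Omega$. The latter action has f-invariant entropy $kf_G(X,\mu)+\log2$, and it has a generating partition of entropy $k\sH(\alpha)+\log2$. Theorem \ref{BOWEN FACTOR} now gives
$$-kD\le\log2-(r-1)\log k!,$$
which fails for large $k$.
\end{proof}

\section{Actions Disjoint from Bernoulli Shifts}\label{SEC DISJ}

The first lemma of this section says that a function which cannot be correlated with a Bernoulli shift is negligible. Its proof uses the random past of Kieffer \cite{K75}, which was brought into non-amenable entropy theory in works such as \cite{Sa,AMR}. The joining is built from the errors made in predicting from this past.

\begin{lem}\label{LEM PAST}
Let $G$ act on $(W,\rho)$ and let $\phi:W\to[0,1]$ be Borel. If $\int\phi(w)b_1(\omega)\,d\theta=0$ for every joining $\theta$ of $W$ with $\Omega$, then $\phi$ is negligible.
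\end{lem}

\begin{proof}
By Theorem \ref{BOWEN WEAK} there are $U,V:\Omega\to[0,1]$ such that all of the translates $U_g=g\cdot U$ and $V_g=g\cdot V$ are independent and uniformly distributed. We work on $(W\times\Omega,\rho\times m)$. Put $\xi_g=\one_{\{V_g<g\cdot\phi\}}$, and let $\cP_g$ be the $\sigma$-algebra generated by the functions $U_h$ and $\one_{\{U_h<U_g\}}\xi_h$ for $h\in G$. Define
$$d_g=\xi_g-\E(\xi_g\mid\cP_g).$$
Then $d_g=g\cdot d_1$ and $|d_g|\le1$.

On the set $\{U_h<U_g\}\in\cP_g$, the function $\xi_h$ and all of the generators of $\cP_h$ agree with $\cP_g$-measurable functions. Hence $\one_{\{U_h<U_g\}}d_h$ is $\cP_g$-measurable. Let $F\subseteq G$ be finite and non-empty. Splitting according to the element of $F$ at which $U_g$ is largest, we find
\begin{equation}\label{EQ MULT}
\E\Big(\prod_{g\in F}d_g\Big)=\sum_{g\in F}\E\Big(d_g\prod_{h\in F\setminus\{g\}}\one_{\{U_h<U_g\}}d_h\Big)=0.
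\end{equation}

Given $(w,\omega)$, choose $\omega'\in\Omega$ at random with independent coordinates, the coordinate at $g$ having mean $d_g(w,\omega)$. The law $\theta$ of $(w,\omega')$ is $G$-invariant. By \eqref{EQ MULT}, $b_F(\omega')$ has mean zero for all $F\ne\varnothing$, so $\omega'$ has law $m$. Thus $\theta$ is a joining of $W$ with $\Omega$. Since $V_1$ is independent of the $\sigma$-algebra generated by $\phi$ and $\cP_1$, we have $\E(\phi\xi_1)=\E(\phi^2)$ and $\E(\xi_1\mid\cP_1)=\E(\phi\mid\cP_1)$. The hypothesis therefore gives
$$0=\int\phi\, b_1\,d\theta=\E(\phi d_1)=\|\phi-\E(\phi\mid\cP_1)\|_2^2.$$
So $\phi$ is $\cP_1$-measurable.

Fix $0<t<1$ and let $\chi=\one_{\{U_1<t\}}\xi_1$. Let $\cQ$ be generated by the functions $U_h$ and $h\cdot\chi$ for $h\ne1_G$. On $\{U_1<t\}$ we have $\one_{\{U_h<U_1\}}\xi_h=\one_{\{U_h<U_1\}}(h\cdot\chi)$. Hence $\one_{\{U_1<t\}}\phi$ is measurable with respect to $\cQ$ and $U_1$. Now $U_1$ is independent of the $\sigma$-algebra generated by $\phi$ and $\cQ$. This shows first that $\phi=\E(\phi\mid\cQ)$ on $\{U_1<t\}$, and then that $\phi=\E(\phi\mid\cQ)$ almost everywhere. Finally $\cQ\subseteq G\cdot(\chi\vee b_1)$, and $\sH(\chi)\to0$ as $t\to0$.
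\end{proof}

An action of $G$ on $Z$ induces one on the standard Borel space $\Prob(Z)$ of probability measures. The next proposition is in the spirit of the theorem of Glasner and Weiss that quasi-factors of zero entropy $\Z$-actions have zero entropy \cite{GW95}. The second half of its proof adapts the known principle that finite or compact extensions add no entropy; see \cite{AMR,Ha}.

\begin{prop}\label{PROP SMALL}
Let $G\acts(Z,\zeta)$ be Bernoulli-disjoint. Let $\nu$ be a $G$-invariant probability measure on $Y=\Prob(Z)$ with $\int y\,d\nu(y)=\zeta$. Then the action on $Y^{(k)}$ is negligible for every $k$.
\end{prop}

\begin{proof}
Put $W=Y^{(k)}$. For $w\in W$ with entries $y_1,\dots,y_k$, let $\bar w=\frac1k\sum_jy_j$. If $\theta$ is a joining of $W$ with $\Omega$, then $\int\bar w\times\delta_\omega\,d\theta(w,\omega)$ is a joining of $Z$ with $\Omega$, so it equals $\zeta\times m$. Hence $\int\bar w(A)b_1(\omega)\,d\theta=0$ for each Borel set $A\subseteq Z$. By Lemma \ref{LEM PAST}, the function $w\mapsto\bar w(A)$ is negligible. Letting $A$ range over a countable algebra $\mathcal A$ which generates the Borel sets, we see that $w\mapsto\bar w$ is negligible.

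It remains to recover $w$ from $\bar w$. For a finite signed measure $y$ on $Z$ put $\|y\|=\sup_{A\in\mathcal A}|y(A)|$. This equals the supremum over all Borel sets, so it is a $G$-invariant norm. Let $\mathcal D$ be the countable set of rational linear combinations of indicators of members of $\mathcal A$, and enumerate $\mathcal D^k$. The set $\mathcal D$ is dense in $L^1(Z,\bar w)$, and $y_j\le k\bar w$. So for each $n\ge1$ there is a first tuple $\eta_n(w)=(u_1,\dots,u_k)\in\mathcal D^k$ such that, for some ordering of the entries of $w$,
$$\|y_j-u_j\bar w\|<1/n\qquad(1\le j\le k).$$
The maps $\eta_n$ are Borel. Suppose that $\bar w=\bar w'$ and that $\eta_n(g^{-1}\cdot w)=\eta_n(g^{-1}\cdot w')$ for some $g\in G$. By invariance of the norm, the entries of $w$ and $w'$ can then be matched to within distance $2/n$. If this happens for every $n$, then $w=w'$.

Fix $\epsilon>0$, and let $U_g$ be as in the previous proof. For numbers $t_n(u)\in(0,1)$ indexed by $u\in\mathcal D^k$, define
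$$\chi_n(w,\omega)=\begin{cases}\eta_n(w)&\text{if }U_1(\omega)<t_n(\eta_n(w)),\\ *&\text{otherwise.}\end{cases}$$
Choose these numbers so small that $\sH(\chi_n)<\epsilon2^{-n}$. By Poincar\'e recurrence, for almost every $w$ there are infinitely many $g$ with $\eta_n(g^{-1}\cdot w)=\eta_n(w)$. As the $U_g$ are independent, for almost every $\omega$ one of these $g$ has $(g\cdot\chi_n)(w,\omega)\ne*$. By the previous paragraph, the maps $\omega$, $\bar w$, and $g\cdot\chi_n$ (for $g\in G$ and $n\ge1$) separate the points of a conull subset of $W\times\Omega$. So they generate its Borel $\sigma$-algebra. Since $\bar w$ is negligible and $\sH(\bigvee_n\chi_n)<\epsilon$, the action on $W$ is negligible.
\end{proof}

\section{Markov Quasi-Factors}\label{SEC MARKOV}

In this section we prove Theorem \ref{INTRO DICH}. We will use two families of Markov operators on $L^2(\Omega)$.

The first family consists of the noise operators $N_\tau$, $0\le\tau\le1$, given by $N_\tau b_F=\tau^{|F|}b_F$. Bonami's inequality \cite{Bo70} states that $\|N_{\sqrt{p-1}}\,\psi\|_2\le\|\psi\|_p$ for $1<p\le2$. If $P_n$ denotes the orthogonal projection onto the closed span of $\{b_F:|F|<n\}$, it follows that
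\begin{equation}\label{EQ BONAMI}
\|P_n\psi\|_2^2\le(p-1)^{-(n-1)}\|\psi\|_p^2.
\end{equation}

The second family comes from maps of the kind introduced by Ornstein and Weiss \cite{OW87}. For a non-empty finite $F\subseteq G$, the equivariant map $\omega\mapsto(b_{gF}(\omega))_{g\in G}$ preserves $m$. To see this, fix a total order on the free group $G$ which is invariant under left and right multiplication. If $E$ is finite and non-empty, then the coordinate $(\max E)(\max F)$ occurs exactly once in $\prod_{g\in E}b_{gF}$, so this product has mean zero. Composition with this map is an isometric Markov operator $J_F$ satisfying $J_Fb_g=b_{gF}$. In particular, the functions $b_{gF}$, $g\in G$, are orthonormal. If $\psi$ has mean zero and $\|\psi\|_2\le1$, then for non-empty finite sets $F$ and $I$ we have
\begin{equation}\label{EQ FIRST}
\Big\|J_FN_\tau J_I^*\psi-\tau\sum_{g\in G}\langle\psi,b_{gI}\rangle b_{gF}\Big\|_2\le\tau^2.
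\end{equation}

\begin{lem}\label{LEM COORD}
If $G\acts(Z,\zeta)$ is not Bernoulli-disjoint, then there are a joining $\theta$ of $Z$ with $\Omega$ and a Borel set $A\subseteq Z$ such that $\int\one_A(z)b_1(\omega)\,d\theta\ne0$.
\end{lem}

\begin{proof}
For any joining other than the product, there are $A$ and $F\ne\varnothing$ such that $\one_Ab_F$ has non-zero integral. Push this joining forward under the map $(z,\omega)\mapsto(z,(b_{gF}(\omega))_{g\in G})$.
\end{proof}

The next lemma produces functions on $Z$ which are correlated with some $b_I$ but are almost invisible to a given finite list of tests.

\begin{lem}\label{LEM TEST}
Suppose that $G\acts(Z,\zeta)$ is not Bernoulli-disjoint. Then there are a Markov operator $T_0:L^2(Z)\to L^2(\Omega)$ and a number $0<c\le1/2$ with the following property. Let $n\ge2$ be even, let $\delta>0$, and let finitely many Markov operators $R_i:L^2(Z)\to L^2(\Omega)$ and functions $\psi_i\in L^2(\Omega)$ be given. Then there are a non-empty finite set $I\subseteq G$ and a mean zero function $\phi\in L^2(Z)$ with $\|\phi\|_2\le1$ such that
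\begin{enumerate}
\item[\rm (i)] $\langle T_0\phi,b_I\rangle\ge c^n$;
\item[\rm (ii)] $\|P_nR_i\phi\|_2\le\delta$ for every $i$;
\item[\rm (iii)] $\sum_{g\in G}\langle\psi_i,b_{gI}\rangle^2\le\delta^2$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\theta$ and $A$ from Lemma \ref{LEM COORD}, and let $T_0$ be the operator of $\theta$. Put $\eta=\one_Ab_1$, $a=\int\eta\,d\theta$, and $c=a^2/2$. Let $L\subseteq G$ have large finite cardinality $M$. We choose $I$ uniformly at random among the $n$-element subsets of $L$ and set $\phi=T_0^*b_I$. This function has mean zero and norm at most $1$. We will show that as $M\to\infty$, the probability of (i) stays bounded away from $0$ while the probabilities of (ii) and (iii) tend to $1$.

(i). As $n$ is even, Jensen's inequality gives $\int(\frac1M\sum_{g\in L}g\cdot\eta)^n\,d\theta\ge a^n$. When the power is expanded, the terms with a repeated index contribute $o(1)$. So the average over $I$ of $\int\prod_{g\in I}g\cdot\eta\,d\theta$ is at least $a^n-o(1)$. Also,
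$$\int\prod_{g\in I}g\cdot\eta\,d\theta=\Big\langle T_0^*b_I,\prod_{g\in I}\one_{g\cdot A}\Big\rangle\le\|T_0^*b_I\|_2\le1.$$
Hence $\|T_0^*b_I\|_2\ge a^n/2$ with probability at least $a^n/2-o(1)$. For such $I$ we have $\langle T_0\phi,b_I\rangle=\|T_0^*b_I\|_2^2\ge a^{2n}/4\ge c^n$.

(ii). Let $R=R_iT_0^*$. Let $C$ be one of the $2^M$ cylinder sets determined by the coordinates in $L$. The function $h_C=2^MR\one_C$ has mean $1$ and takes values in $[0,2^M]$. With $p=M/(M-1)$ this gives $\|h_C\|_p\le2$, so $\|P_nh_C\|_2^2\le4M^{n-1}$ by \eqref{EQ BONAMI}. The families $\{b_F:F\subseteq L\}$ and $\{2^{M/2}\one_C\}$ are orthonormal bases of the same subspace. Therefore
$$\sum_{F\subseteq L}\|P_nRb_F\|_2^2=\sum_C2^{-M}\|P_nh_C\|_2^2\le4M^{n-1}.$$
Dividing by $\binom Mn$, we see that the average of $\|P_nR_i\phi\|_2^2$ tends to $0$.

(iii). A given $n$-element set can be written as $gI$, with $g\in G$ and $I\subseteq L$, in at most $M$ ways. So the average of $\sum_g\langle\psi_i,b_{gI}\rangle^2$ is at most $M\|\psi_i\|_2^2/\binom Mn$, which tends to $0$ since $n\ge2$.
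\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO DICH}]
Suppose that $G\acts(Z,\zeta)$ is not Bernoulli-disjoint. By Theorem \ref{BOWEN WEAK} it suffices to find a Markov operator $L^2(Z)\to L^2(\Omega)$ with dense range. Let $T_0$ and $c$ be as in Lemma \ref{LEM TEST}. Throughout the proof, $i$ and $j$ range over the integers which are at least $c^{-4}$, and implied constants depend only on $c$.

Let $n_j$ be the largest even integer with $c^{n_j}\ge j^{-1/2}$, and put $\tau_j=j^{-3}$. Then
$$n_j\ge2,\qquad c^{n_j}<c^{-2}j^{-1/2},\qquad\tau_j\le c^{12}.$$
Choose non-empty finite sets $F_j\subseteq G$ so that every non-empty finite $F\subseteq G$ satisfies
\begin{equation}\label{EQ DIV}
\sum_{j\,:\,F_j=F}\frac1j=\infty.
\end{equation}
This can be arranged by assigning disjoint arithmetic progressions to the countably many sets $F$.

We now choose $I_j$ and $\phi_j$ inductively. At stage $j$, apply Lemma \ref{LEM TEST} with $n=n_j$ and $\delta=j^{-6}$, using $R_i=J_{I_i}^*T_0$ and $\psi_i=T_0\phi_i$ for $i<j$. Put
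$$u_j(g)=\langle T_0\phi_j,b_{gI_j}\rangle.$$
Then $u_j\in\ell^2(G)$ has norm at most $1$, and $u_j(1_G)\ge j^{-1/2}$. Pick a finite set $E_j\subseteq G\setminus\{1_G\}$ such that the restriction of $u_j$ to the complement of $E_j\cup\{1_G\}$ has norm at most $1/j$. Next pick elements $h_j\in G$, one at a time, so that the sets $h_j^{-1}E_jh_j$ are pairwise disjoint. This is possible because centralizers of non-identity elements are cyclic, so the forbidden choices of $h_j$ lie in finitely many cosets of cyclic subgroups, and these cannot cover $G$. Define
$$T_j=J_{h_jF_j}N_{\tau_j}J_{I_j}^*T_0,\qquad T=\sum_jj^{-2}T_j.$$
Then $T$ is a positive multiple of a Markov operator. We claim that its range is dense.

We first estimate $T\phi_j$. If $i<j$, then Lemma \ref{LEM TEST}(ii) at stage $j$ gives
$$\|T_i\phi_j\|_2=\|N_{\tau_i}R_i\phi_j\|_2\le j^{-6}+c^{12n_j}=O(j^{-6}).$$
If $i>j$, then \eqref{EQ FIRST} and Lemma \ref{LEM TEST}(iii) at stage $i$ give
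$$\|T_i\phi_j\|_2\le\tau_ii^{-6}+\tau_i^2\le2j^{-6}.$$
Using \eqref{EQ FIRST} for the remaining term $i=j$, we obtain
$$T\phi_j=j^{-5}\sum_{g\in G}u_j(g)b_{gh_jF_j}+O(j^{-6})$$
in $L^2(\Omega)$. By equivariance, the range of $T$ contains
\begin{equation}\label{EQ RANGE}
j^5\,h_j^{-1}\cdot T\phi_j=u_j(1_G)b_{F_j}+\sum_{g\in E_j}u_j(g)b_{h_j^{-1}gh_jF_j}+O(1/j).
\end{equation}

Let $v$ be orthogonal to the range of $T$, with $\|v\|_2\le1$. Fix a non-empty finite set $F$. The function $g\mapsto\langle v,b_{gF}\rangle$ lies in $\ell^2(G)$. Let $e_j$ be the norm of its restriction to $h_j^{-1}E_jh_j$. These sets are disjoint, so $\sum_je_j^2\le1$. When $F_j=F$, pairing \eqref{EQ RANGE} with $v$ gives
$$j^{-1/2}|\langle v,b_F\rangle|\le e_j+O(1/j).$$
The right side is square summable in $j$, so \eqref{EQ DIV} forces $\langle v,b_F\rangle=0$. The range of $T$ also contains the constants. Hence $v=0$.
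\end{proof}

\section{Joinings of Finite Entropy Actions}\label{SEC MAIN}

We now combine the previous three sections.

\begin{proof}[Proof of Theorem \ref{INTRO MAIN}]
Lemma \ref{LEM BASIC}(i) shows that $\K(X)$ is purely atomic.

(i). Let $\lambda=\int\delta_x\times\lambda_x\,d\mu(x)$ be a joining of $X$ with $Z$. The map $x\mapsto\lambda_x\in\Prob(Z)$ is equivariant almost everywhere, so it defines a factor $(\Prob(Z),\nu)$ of $X$. The assertion is that this map is $\K(X)$-measurable, or equivalently that $\nu$ is purely atomic.

Suppose not. Then the invariant set $X_0=\{x:\nu(\{\lambda_x\})=0\}$ has measure $p>0$. Let $\mu_0$ be the normalized restriction of $\mu$ to $X_0$, let $\nu_0$ be its image on $\Prob(Z)$, and let $\zeta_0=\int y\,d\nu_0(y)$. The measure $\nu_0$ is atomless, and $f_G(X,\mu_0)$ is finite by Lemma \ref{LEM BASIC}(ii).

We have $p\zeta_0\le\zeta$. If $\theta$ is a joining of $(Z,\zeta_0)$ with $\Omega$, then $p\theta+(\zeta-p\zeta_0)\times m$ is a joining of $(Z,\zeta)$ with $\Omega$. It must equal $\zeta\times m$, so $\theta=\zeta_0\times m$. Thus $(Z,\zeta_0)$ is Bernoulli-disjoint. By Proposition \ref{PROP SMALL}, every symmetric power of $(\Prob(Z),\nu_0)$ is negligible. This contradicts Proposition \ref{PROP LARGE}, applied to $(X,\mu_0)$.

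(ii). If $Y$ were Bernoulli-disjoint, we could apply (i) to the joining carried by the graph of the factor map. The factor map would then be $\K(X)$-measurable, and $Y$ would be purely atomic. So $Y$ is not Bernoulli-disjoint, and Theorem \ref{INTRO DICH} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{INTRO PERP}]
The hypothesis says that $\K(X)$ is trivial. By Theorem \ref{INTRO MAIN}(i), a Bernoulli-disjoint action is disjoint from $X$, and hence from $Y$. Now suppose that $Z$ is not Bernoulli-disjoint. Let $R:L^2(\Omega)\to L^2(Z)$ be a Markov operator which does not vanish on the functions of mean zero. The factor $Y$ is not purely atomic, so Theorem \ref{INTRO MAIN}(ii) gives a Markov operator $T:L^2(Y)\to L^2(\Omega)$ with dense range. Then $RT$ does not vanish on the functions of mean zero, so $Y$ and $Z$ are not disjoint.
\end{proof}

\begin{proof}[Proof of Corollary \ref{INTRO CONS}]
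By Theorem \ref{INTRO MAIN}, $Z$ is not Bernoulli-disjoint. Let $\theta$ and $A$ be as in Lemma \ref{LEM COORD}.

(i). Suppose that almost every point has non-trivial stabilizer. Up to a null set, $A$ is then a disjoint union of sets $A_g$, $g\ne1_G$, with $A_g$ fixed pointwise by $g$. The conditional expectation of $\one_{A_g}$ onto $\Omega$ is $g$-invariant. It is therefore constant, since $g$ acts ergodically on $\Omega$. Summing over $g$ gives $\int\one_Ab_1\,d\theta=0$, a contradiction.

(ii). Theorem \ref{INTRO DICH} gives an injective bounded equivariant operator $L^2(\Omega)\to L^2(Z)$. Its polar decomposition gives an equivariant isometry. Each of the infinitely many $G$-orbits of non-empty finite sets $F$ contributes a copy of $\ell^2(G)$ to $L^2(\Omega)$, spanned by the functions $b_{gF}$, and these copies are mutually orthogonal.

(iii). Let $\beta=\{A,Z\setminus A\}$. Under $\theta$ the partitions $b_1$ and $\beta$ are not independent, so $c=\log2-\sH_\theta(b_1\mid\beta)>0$. For finite $F\subseteq G$,
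$$\sH(F\cdot\beta)\ge\sH(F\cdot b_1)-\sH_\theta(F\cdot b_1\mid F\cdot\beta)\ge|F|\log2-|F|\,\sH_\theta(b_1\mid\beta)=c|F|.$$
Let $g\ne1_G$, and let $F$ be a finite set whose elements lie in distinct cosets $\langle g\rangle h$. The sets $g^nF$, $n\in\Z$, are disjoint. So the Kolmogorov--Sinai entropy of $g$ with respect to $F\cdot\beta$ is at least $c|F|$. Since $\langle g\rangle$ has infinite index, $|F|$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{INTRO IRS}]
Let $\Sub(G)$ be the space of subgroups of $G$. For $\Lambda\in\Sub(G)$, let $\Pi_\Lambda$ be the orthogonal projection of $L^2(X)$ onto the $\Lambda$-invariant functions. Fix $\phi\in L^2(X)$ with $\E(\phi\mid\K(X))=0$. The map $\Lambda\mapsto\Pi_\Lambda\phi$ is the pointwise limit of the locally constant maps $\Lambda\mapsto\Pi_{\langle\Lambda\cap B_n\rangle}\phi$. So it is represented by a Borel function $\Phi(\Lambda,x)$ on $(\Sub(G)\times X,\sigma\times\mu)$. The equivariant map
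$$(\Lambda,x)\mapsto\big(\Phi(g^{-1}\Lambda g,\,g^{-1}\cdot x)\big)_{g\in G}\in\R^G$$
defines an action $Z$ together with a joining of $X$ and $Z$. Almost surely the image of $(\Lambda,x)$ is fixed by $\Lambda$. By Corollary \ref{INTRO CONS}(i), $X$ and $Z$ must be conditionally independent given $\K(X)$. Hence
$$0=\iint\phi(x)\Phi(\Lambda,x)\,d\mu\,d\sigma=\int\|\Pi_\Lambda\phi\|_2^2\,d\sigma(\Lambda).$$
Letting $\phi$ range over a countable dense set of such functions completes the proof.
\end{proof}

\section{Bernoulli Factors of Cartesian Powers}\label{SEC POWER}

To obtain genuine Bernoulli factors we apply Theorem \ref{SEWARD SINAI} to a quotient of $Y^k$. Since $Y^k$ need not be ergodic, we treat its ergodic components separately.

\begin{proof}[Proof of Theorem \ref{INTRO POWER}]
Put $D=\sH(\alpha)-f_G(X,\mu)$. By Lemma \ref{LEM BASIC}(i) and ergodicity, $\K(Y)$ is generated by a finite partition $\kappa$ which $G$ permutes transitively, and $n=|\kappa|$ satisfies $(r-1)\log n\le D$. Split each member of $\kappa$ into two sets of positive measure, and call the resulting partition $\beta$. The factor generated by $\beta$ is atomless, since an atom would give a non-null member of $\K(Y)$ contained in a member of $\beta$. We may replace $Y$ by this factor, which does not change $\kappa$. Then $\beta$ is generating, and $f_G(Y,\nu)\ge-D$ by Theorem \ref{BOWEN FACTOR}. By Corollary \ref{INTRO CONS}(i) and ergodicity, the action on $Y$ is essentially free.

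A finite dimensional invariant subspace of $L^2(Y)$ generates a factor whose Koopman representation is a sum of finite dimensional representations. By Corollary \ref{INTRO CONS}(ii) this factor is purely atomic, so the subspace consists of $\kappa$-measurable functions. An invariant function in $L^2(Y^k)$ may be viewed as an equivariant Hilbert--Schmidt operator into any one of the $k$ tensor factors. The range of such an operator lies in the closed span of the finite dimensional invariant subspaces. Hence every invariant function on $Y^k$ is measurable with respect to the product partition $\kappa^k$. The ergodic components of $Y^k$ are therefore the finitely many sets
$$C=\bigcup_{(A_1,\dots,A_k)\in O}A_1\times\dots\times A_k,$$
where $O$ is a $G$-orbit of $k$-tuples of members of $\kappa$.

Fix such a component, and let $\rho$ be the normalized restriction of $\nu^k$ to it. Each entry of a uniformly random element of $O$ is uniformly distributed on $\kappa$. So for non-empty finite $F\subseteq G$, the product partition $\beta^k$ satisfies
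$$\sH_\rho(F\cdot\beta^k)=\log|O|+k\big(\sH_\nu(F\cdot\beta)-\log n\big).$$
As $|O|\le n^k$, equation \eqref{EQ DEF} gives
$$f_G(C,\rho)=kf_G(Y,\nu)+(r-1)(k\log n-\log|O|)\ge-kD.$$

Let $Q\le\Sym(k)$ be the stabilizer of one tuple in $O$. It fixes every tuple in $O$, so it acts on $C$, and this action is essentially free because $\nu$ is atomless. The index of $Q$ is at most $n^k$. Using Lemma \ref{LEM QUOT} and the inequality $k!>(k/e)^k$, we obtain
\begin{align*}
f_G(C/Q,\bar\rho)&\ge-kD+(r-1)(\log k!-k\log n)\\
&>k\big((r-1)(\log k-1)-2D\big)\ge0.
\end{align*}
Thus the ergodic action on $C/Q$ has positive Rokhlin entropy. It is also essentially free. Indeed, if $g\cdot y=qy$ with $y\in C$ and $q\in Q$, then $g^{|Q|}$ fixes $y$, and $G$ is torsion-free and acts essentially freely on $C$.

By Theorem \ref{SEWARD SINAI}, the action on $C/Q$, and hence the action on $C$, factors onto any given Bernoulli shift. Combining these maps over the finitely many components $C$ gives a factor map from $Y^k$ onto that shift.
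\end{proof}

\end{document}
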